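\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strong solutions of Ginibre interacting Brownian motions]{A phase transition for strong solutions of Ginibre interacting Brownian motions in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
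We study infinitely many planar Brownian particles with logarithmic interaction, the force being multiplied by the complex number $1+\ii h$. For every real $h$, the equation has a weak solution that preserves the Ginibre random point field. We prove that strong solvability depends on $h$.

For small $|h|$, the solution is strong, and it is pathwise unique in a natural class. For large $|h|$, no equilibrium solution is strong: two solutions with the same initial configuration and the same Brownian motions can separate at once with probability one. Their difference enters from spatial infinity, amplified by successive close encounters of particles. In particular, tail triviality of the equilibrium state and well-posedness of all finite subsystems do not imply strong solvability, even for a pair interaction with additive noise.
\end{abstract}

\maketitle

\section{Introduction}

The Ginibre interacting Brownian motion is a system $X=(X^i)_{i\in\N}$ of Brownian particles in $\C$ that repel each other through the logarithmic potential. Its equilibrium state is the Ginibre random point field $\mu$. We consider this system with a parameter $h\in\R$, described by the infinite-dimensional stochastic differential equation (ISDE)
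\begin{equation}\label{isde0}
dX^i_t=dB^i_t+(1+\ii h)\lim_{r\to\infty}\sum_{j\ne i,\ |X^i_t-X^j_t|<r}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt\qquad(i\in\N).
\end{equation}
The factor $1+\ii h$ turns the force through a fixed angle, as a magnetic field does for overdamped charges; see \cite{Chav}. The added drift is that of point vortices, and it does not change the equilibrium state.

The study of ISDEs for interacting particles goes back to Lang \cite{La} and Fritz \cite{Fr}, who treated short-range potentials. For $h=0$, Osada constructed the unlabeled diffusion by Dirichlet forms \cite{O13} and showed that it gives a weak solution of \eqref{isde0} \cite{O12}. This left the question whether the solution is strong and pathwise unique, that is, whether the initial configuration and the noise determine the motion.

In one dimension, Tsai \cite{Ts} answered this question for the Dyson model by using the order of the particles; see also \cite{AL}. Osada and Tanemura \cite{OT} proposed a general criterion. It requires, in essence, that the equilibrium state be tail trivial and that every finite set of particles have a unique strong solution when the other paths are given (the IFC condition). Strong solvability of \eqref{isde0} with $h=0$ is stated there as an application. The criterion has since been applied to skew-symmetric interactions \cite{KOT} and to general Coulomb systems \cite{OO25}.

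The purpose of this paper is to show that the answer for \eqref{isde0} changes with $h$. For large $|h|$ there is no strong equilibrium solution (Theorem~\ref{large}). For small $|h|$ there is a strong solution and pathwise uniqueness holds (Theorem~\ref{small}). Tail triviality and the IFC condition hold for all $h$, so they cannot decide the question. We therefore do not use \cite{OT}, and we obtain an independent proof for $h=0$.

Equations with additive noise and no strong solution go back to Tsirelson \cite{Tsi}. Recent finite-dimensional examples, with specially constructed drifts, are in \cite{HR,LZ}. In \eqref{isde0}, every finite system is strongly well posed, and the failure comes from infinity. It resembles the loss of predictability in finite time proposed by Lorenz \cite{Lo}.

We explain the mechanism heuristically. During a close encounter, a pair of particles amplifies a small difference between two solutions by a factor $A$ with probability about $A^{-k}$, where $k=k(h)$. The encounter does not move the center of mass of the pair, and another pair responds only to the gradient of the force. Hence a disturbance of order one is felt by a pair at distance $r$ with strength $r^{-4}$. It produces about $\int^\infty r^{-4k}\,r\,dr$ new disturbances of order one, so the critical value is $k=1/2$.

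For large $|h|$, the main difficulty is that the rest of the system acts on a close pair as an unknown feedback control, which might stabilize it. We rule this out by showing that, on the time scale of a very close encounter, the control is an affine function of time plus an independent Brownian motion. This is in the spirit of Norris's lemma \cite{No}. For small $|h|$, we use fractional moments, as in \cite{AM}. A sharp Hardy inequality controls exactly the moments of order below $1/2$. The angular noise of a close pair then supplies the small gain needed to pass the critical value.

The paper is organized as follows. Section~\ref{s2} contains the set-up and the main results, and Section~\ref{s3} contains a priori estimates. In Section~\ref{s4}, we state Theorem~\ref{step}, which moves a difference from distance $R$ to distance $R^{1-\gamma}$, and we study the instability of a close pair. In Section~\ref{s5}, we analyze the force on such a pair. Theorems~\ref{step} and~\ref{large} are proved in Section~\ref{s6}, and Theorem~\ref{small} in Section~\ref{s7}. Lemmas~\ref{exist} and~\ref{mol} are proved in the Appendix.

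\section{Set up and main results}\label{s2}

Let $\mu$ be the determinantal random point field on $\C$ with kernel $\pi^{-1}\exp(z\bar w-|z|^2/2-|w|^2/2)$. It is translation invariant. Its correlation functions satisfy
\begin{equation}\label{fischer}
\varrho^1=\pi^{-1},\qquad \varrho^2(z,w)=\pi^{-2}(1-e^{-|z-w|^2}),\qquad \varrho^{m+n}\le\varrho^m\otimes\varrho^n,
\end{equation}
the last by Fischer's inequality. We write $D(z,r)$ for an open disc, $\jb z=1+|z|$, and
\[c=1+\ii h.\]
Fix a smooth, radial, nonincreasing $\chi$ with $\chi=1$ on $D(0,1)$ and $\chi=0$ off $D(0,2)$. For a configuration $\mathsf s$, set
\[
v(z,\mathsf s)=\lim_{n\to\infty}\sum_{w\in\mathsf s,\ w\ne z}\frac{\chi(2^{-n}(z-w))}{\ol{z-w}},
\]
and set $v=0$ if the limit does not exist. It exists $\mu$-a.s.\ (Section~\ref{s3}). The smooth cut-off is an average of sharp ones, so $v$ is the drift used in \cite{O12}. The precise form of \eqref{isde0} is
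\begin{equation}\label{isde}
dX^i_t=dB^i_t+c\,v^i_t\,dt,\qquad v^i_t=v(X^i_t,\mathsf X_t),\qquad \mathsf X_t=\sum_j\delta_{X^j_t}.
\end{equation}
Here the real and imaginary parts of the $B^i$ are independent standard Brownian motions.

\begin{dfn}
An \emph{equilibrium solution} is a continuous weak solution $(X,B)$ of \eqref{isde}, on a filtered space satisfying the usual conditions, such that $\mathsf X_t$ has law $\mu$ for every $t$. It is \emph{two-sided} if the following holds for every $T$: after the particles are relabeled by increasing modulus at time $T$, the process $(X_{T-t})_{t\le T}$ is an equilibrium solution with parameter $-h$, for some Brownian motions and filtration.
\end{dfn}

Two-sidedness is a property of the law of $X$. It is modeled on the energy solutions of \cite{GJ}. For $h=0$ it holds for every reversible solution, in particular for that of \cite{O12,O13}.

\begin{lem}\label{exist}
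For every $h\in\R$ there exists a two-sided equilibrium solution.
\end{lem}

Given an equilibrium solution $(X,B)$, let $\tilde X$ be a conditionally independent copy of $X$ given $(X_0,B)$. By the Yamada--Watanabe construction \cite[Chapter IV.1]{IW}, $(X,B)$ and $(\tilde X,B)$ are solutions for a common filtration. The solution is \emph{strong} if $X$ is adapted to the completed filtration generated by $X_0$ and $B$. This is equivalent to $X=\tilde X$ a.s.

\begin{thm}\label{large}
There exists $h_2<\infty$ with the following property. If $|h|\ge h_2$, then every equilibrium solution satisfies
\[
\PP(X_t=\tilde X_t\text{ for all }t\le T)=0\qquad\text{for all }T>0.
\]
In particular, no equilibrium solution is strong, and pathwise uniqueness fails, even among two-sided solutions.
\end{thm}

\begin{thm}\label{small}
There exists $h_1>0$ with the following property. If $|h|\le h_1$, then any two two-sided equilibrium solutions on the same filtered space, with the same initial value and the same Brownian motions, coincide a.s. In particular, every two-sided equilibrium solution is strong.
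\end{thm}

\begin{rem}
(1) The measure $\mu$ is tail trivial \cite{OO18}. By Lemma~\ref{apriori}, the particles of an equilibrium solution never collide, and only finitely many visit a bounded set in bounded time. If the paths $X^j$, $j>m$, are given, the remaining $m$ particles have a locally Lipschitz drift. These are the properties on which the criterion of \cite{OT} rests, and they hold for all $h$. Theorem~\ref{large} shows that they do not imply strong solvability.

(2) We do not prove that one can take $h_1=h_2$, nor uniqueness in law for large $|h|$. The heuristic of the Introduction suggests a single threshold, at $k(h)=1/2$.
\end{rem}

\section{Preliminaries}\label{s3}

We begin with a concentration bound. The use of H\"ormander's estimate for this purpose is known; see \cite{Be}.

\begin{lem}\label{conc}
If $f\in C_c^\infty(\C)$ is real and $|\Delta f|\le2$, then
\[
\log\E_\mu\exp\Big(\sum_{w\in\mathsf s}f(w)-\frac1\pi\int f\Big)\le C\int|\nabla f|^2 .
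\]
\end{lem}

\begin{proof}
Let $t\in[0,1]$ and $\phi=|z|^2-tf$, so that $1/2\le\partial\bar\partial\phi\le3/2$. The measure $\mu$ tilted by $\exp(t\sum f)$ is determinantal, its kernel being the projection $P$ onto the entire functions in $L^2(e^{-\phi})$ \cite{Bu}. Its intensity is at most $C$, because $|g|^2\exp(-\phi+\frac32|z-z_0|^2)$ is subharmonic for entire $g$. H\"ormander's estimate \cite{Ho} gives $\|(1-P)(fg)\|^2\le2\|g\,\bar\partial f\|^2$ for $g$ in the range of $P$. Summing over an orthonormal basis, we see that the tilted variance $\|(1-P)fP\|_{\rm HS}^2$ of $\sum f$ is at most $C\int|\nabla f|^2$. Now integrate twice in $t$.
\end{proof}

For $k\ge1$, let
\[
E_k(z)=\sum_{w\in\mathsf s}\frac{\chi(2^{-k}(z-w))-\chi(2^{1-k}(z-w))}{\ol{z-w}},\qquad E=\sum_{k\ge1}E_k .
\]
Each $E_k$ has mean zero. Apply Lemma~\ref{conc} to $E_k$ and its derivatives, and use the Sobolev inequality. This gives
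\begin{equation}\label{Ek}
\Big\|\sup_{D(z,1)}|E_k|\Big\|_{L^q(\mu)}\le C_q2^{-k}\qquad(q<\infty).
\end{equation}
Hence $v(z,\mathsf s)=\sum_{w\ne z}\chi(z-w)/\ol{z-w}+E(z)$ a.s. By \eqref{fischer}, the sum of $|v|^2$ over the particles in a bounded set is integrable. We also have, a.s.\ and locally uniformly in $z$,
\begin{equation}\label{second}
\ol{E(z)}=-\bar z+\lim_{n\to\infty}\sum_{w\in\mathsf s}\chi(2^{-n}w)\frac{1-\chi(z-w)}{z-w}.
\end{equation}
Indeed, for large $n$, the linear statistic of $\{\chi(2^{-n}(z-w))-\chi(2^{-n}w)\}/(z-w)$ has mean $-\bar z$ by Newton's theorem. Its fluctuations are summable in $n$, as in \eqref{Ek}.

\begin{lem}\label{apriori}
Let $X$ be an equilibrium solution and let $\eps>0$ be small. Almost surely, no two particles collide, and there exists $\kappa<\infty$ such that, for all $z$, $j$ and $s\le t\le1$,
\begin{align}
\mathsf X_t(D(z,4))&\le\kappa\jb z^\eps,\label{a}\\
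|X^j_t-X^j_s|&\le\kappa\jb{X^j_0}^\eps(t-s)^{1/2-\eps},\label{b}\\
\textstyle\sum_k|E_k(z,\mathsf X_t)|&\le\kappa\jb z^\eps.\label{c}
\end{align}
\end{lem}

\begin{proof}
It suffices to prove the bounds with $C\eps$ in place of $\eps$. Let $\psi\in C^2$ be supported in $D(z,7)$, and put $n_t=\mathsf X_t(D(z,9))$. It\^o's formulas for $\psi(X^j_t)$ can be summed over $j$, the drifts in $L^1$ and the martingales in $L^2$. The singular part of $v$ is antisymmetric in the two particles. After symmetrization, the drift of $\sum_j\psi(X^j_t)$ is therefore at most
\[
C\|\psi\|_{C^2}\Big(n_t^2+n_t\sup_{D(z,7)}|E|\Big).
\]
Its quadratic variation grows at rate at most $\|\nabla\psi\|_\infty^2n_t$. Thus $\sup_{t\le1}\mathsf X_t(D(z,5))$ has all moments, uniformly in $z$, and \eqref{a} follows from the Borel--Cantelli lemma.

Next take $z\in\Z^2$ and a dyadic interval $[s,s+\delta]$ such that $\lambda=\delta^{1/2-\eps}\jb z^\eps\le1$. Use the $\mathcal F_s$-measurable function
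\[
\psi(w)=\chi((w-z)/3)\prod_j\{1-\chi(2(w-X^j_s)/\lambda)\}.
\]
The sum $\sum_j\psi(X^j_t)$ vanishes at $t=s$, and its supremum over the interval has $L^q$-norm at most $C_q\sqrt\delta/\lambda=C_q(\delta/\jb z)^\eps$. It therefore stays below $1$, for all but finitely many choices of $z$ and the interval. In that case every particle in $D(z,3)$ stays within $\lambda$ of the set $\mathsf X_s$. By \eqref{a}, a particle that is in $D(z,1)$ at time $s$ then moves by at most $2\lambda\kappa\jb z^\eps$, provided this number is at most $1$. Chaining gives \eqref{b}.

By \eqref{Ek} and the Borel--Cantelli lemma, $|E_k(z,\mathsf X_t)|\le\kappa2^{-k/2}\jb z^\eps$ for all $k$, $z$ and $t\in2^{-10k}\Z\cap[0,1]$. Between these times, $E_k$ changes by at most $C(\kappa)2^{-k}\jb z^{C\eps}$, by \eqref{a} and \eqref{b}. This gives \eqref{c}.

Finally, a collision in a given disc forces, for all large $n$, a pair at distance at most $2^{-n/3}$ at some time in $2^{-n}\Z\cap[0,1]$. By \eqref{fischer}, this has probability $O(2^n2^{-4n/3})$.
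\end{proof}

For terms of size $O(\jb{X_0^k}^{-2})$, we write $\sum^*_k$ for the limit of the sums with weights $\chi(2^{-n}X^k_0)$. By \eqref{a} and \eqref{b}, the weights $\chi(2^{-n}X^k_t)$ give the same limit. Differences of velocities are such sums, by \eqref{second}. They can therefore be compared term by term, at different times and for different solutions with the same initial value. Identities that involve velocities are meant a.s.\ at each fixed time, and hence a.s.\ for a.e.\ time.

\section{Propagation of differences from infinity}\label{s4}

In Sections~\ref{s4}--\ref{s6}, $\gamma>0$ is a small absolute constant and $\eps>0$ is a much smaller one. By complex conjugation we may assume $h>0$. A constant $C$ in an exponent is absolute. Other constants may depend on $\gamma,\eps,h,\kappa$.

Let $X,Y$ be equilibrium solutions on one filtered space, with $X_0=Y_0$. Assume that their Brownian motions have the same increments after time $t$. Put $\xi^j=X^j-Y^j$. Fix $\kappa$, and let $\tau$ be the first time at which one of \eqref{a}--\eqref{c} fails for $X$ or $Y$, with $\tau=\infty$ if they hold on $[0,1]$. Define the event
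\[
\mathcal A(R,t)=\big\{|\xi^j_t-\xi^k_t|\ge R^{-\gamma}\text{ for some }j,k\text{ with }|X^j_0|,|X^k_0|\le R\big\}.
\]

\begin{thm}\label{step}
There exists $h_2$ such that, for $h\ge h_2$, $R\ge R(h,\kappa)$ and $t\le1-R^{-\gamma}$,
\[
\PP\big(\mathcal A(R,t)\setminus\mathcal A(R^{1-\gamma},t+R^{-\gamma}),\ \tau>1\big)\le R^{-\eps}.
\]
\end{thm}

The proof is completed in Section~\ref{s6}. We use the notation
\[
R'=R^{1-\gamma},\qquad t_*=t+R^{-\gamma},\qquad\rho=R^{-1+10\gamma},\qquad\delta=\rho^2 .
\]
All pathwise estimates below are meant before time $\tau$.

During $[t,t_*]$, a particle with $|X_0^j|\le R$ moves by at most $R^{-\gamma/2+C\eps}$. If $|\xi^j_t-\xi^k_t|\ge R^{-\gamma/4}$ for two labels with $|X^j_0|,|X^k_0|\le R'$, then $\mathcal A(R',t_*)$ occurs. We therefore work on the $\mathcal F_t$-measurable event that $\mathcal A(R,t)$ occurs and no such labels exist. On this event,
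\begin{equation}\label{osc}
|\xi^j_s-\xi^k_s|\le2R^{-\gamma/4}\qquad\text{for }s\in[t,t_*]\text{ and }|X^j_0|,|X^k_0|\le R'.
\end{equation}

A pair $(a,b)$ is \emph{close} at time $s$ if $|X^a_s|\le R'/3$, $|X^a_s-X^b_s|\le R^{-1/4}$, and no other particle of $\mathsf X_s$ is within $R^{-\eps}$ of $X^a_s$. For such a pair and $j\ne a,b$, put
\[
w=\frac{X^a-X^b}{\sqrt2},\quad w'=\frac{Y^a-Y^b}{\sqrt2},\quad u=1-\frac{w'}w,\quad x_j=X^j-\frac{X^a+X^b}2,\quad y_j=Y^j-\frac{Y^a+Y^b}2 .
\]
Sums over $j,k$ will exclude $a,b$. By \eqref{b} and \eqref{osc}, both $x_j$ and $y_j$ stay within $|x_j(s)|/10$ of $x_j(s)$ during $[s,t_*]$, and $|w|,|w'|\le R^{-\gamma/5}$.

Let $W=(B^a-B^b)/\sqrt2$. From \eqref{second} we obtain
\begin{equation}\label{w}
dw=dW+c\big(1/\bar w-w-\ol{wH}\big)\,ds,\qquad H=\sums_k\frac1{x_k^2-w^2/2}.
\end{equation}
The same equation holds for $w'$, with $y_k$ in place of $x_k$. Subtract \eqref{second} at the center of the pair from \eqref{second} at the center plus $1$, and use \eqref{a} and \eqref{c}. This gives
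\begin{equation}\label{PV}
\Big|\sums_kx_k^{-2}\Big|+\Big|\sums_ky_k^{-2}\Big|\le R^{C\eps}.
\end{equation}
Set
\[
\tilde G=\sum_k\Big(\frac1{x_k^2-w^2/2}-\frac1{y_k^2-w^2/2}\Big).
\]
This sum converges absolutely, and $|\tilde G|\le R^{C\eps}$. By \eqref{w} and It\^o's formula,
\begin{align}
\frac{d}{ds}(w-w')&=-c\,\ol{\Big(\frac{w-w'}{ww'}+w\tilde G\Big)}+O(R^{C\eps}|w-w'|),\label{diff}\\
du&=-u\frac{dW}w-c\Big(u+\frac{\bar u}{1-\bar u}\Big)\frac{ds}{|w|^2}+O\big(|\tilde G|+R^{C\eps}|u|\big)\,ds.\label{u}
\end{align}
Moreover, $d|w|=d\beta+\{3/(2|w|)+O(R^{C\eps}|w|)\}\,ds$, where $d\beta=\re(\bar w\,dW)/|w|$. Let $\mathfrak b$ be the four-dimensional Bessel process driven by $\beta$ and started from $|w_s|$ at time $s$. Since $1/r$ is decreasing,
\begin{equation}\label{bessel}
\big||w_{s+r}|-\mathfrak b_{s+r}\big|\le R^{C\eps}\,r\sup_{[s,s+r]}|w|.
\end{equation}

The next lemma expresses the instability of a close pair. The scaling $h^{2/3}$ in its proof is the usual one for a noisy shear \cite{PW}.

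\begin{lem}\label{lyap}
There exists an absolute constant $q>0$ with the following property. For every $n$ and all sufficiently large $h$, there exist $\delta_0\in(0,1/2)$ and a smooth positive function $V$ on $\C\setminus\{0\}$, homogeneous of degree $-q$, such that $V(u)|w|^{qm}$ has nonpositive drift whenever
\[
0\le m\le n,\qquad0<|u|\le\delta_0,\qquad|\tilde G||w|^2\le\delta_0|u| .
\]
\end{lem}

\begin{proof}
Let $\mathcal L_0=\frac12y^2\partial_x^2-2x\partial_y$. With $r=x/y$, a computation gives
\[
\mathcal L_0\,\tfrac12\log\big((x-y/2)^2+y^2/4\big)=\Big(\frac{r^2-r}{r^2-r+1/2}\Big)^2,\qquad\mathcal L_0f(r)=\tfrac12f''(r)+2r^2f'(r).
\]
The first expression equals $1$ at $y=0$ and vanishes only at $r=0,1$. Choose $f\in C_c^\infty(\R)$ with $f'=0$ and $f''=1$ at these two points. Adding a small positive multiple of $f(x/y)$ to the logarithm, we obtain a function $\varphi$, smooth off the origin, with $\varphi(\theta u)=\varphi(u)+\log\theta$ for $\theta>0$ and $\mathcal L_0\varphi\ge\lambda>0$.

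Use the clock $\int|w|^{-2}ds$ and write $u=x+\ii y$. The linear part of \eqref{u} has generator
\[
\mathcal L=\tfrac12|u|^2\Delta-2x\partial_x-2hx\partial_y .
\]
For $\varphi_h(u)=\varphi(h^{1/3}x,y)$ and $h\ge1$, we have
\[
\mathcal L\varphi_h\ge\lambda h^{2/3}-C_1,\qquad|u|^2|\nabla\varphi_h|^2\le C_1h^{2/3},
\]
with $C_1$ absolute. If $\delta_0=\delta_0(h)$ is small and $R$ is large, the remaining terms of \eqref{u} change the drift of $\varphi_h(u)$ by at most $1$. In the same clock, $\log|w|$ has drift $1+o(1)$ and unit variance. Hence, for large $h$, the process $\varphi_h(u)-m\log|w|$ has drift at least $\lambda h^{2/3}/2$ and variance rate at most $4C_1h^{2/3}$. Take $q=\lambda/(4C_1)$ and $V=e^{-q\varphi_h}$.
\end{proof}

We fix $n=40/\gamma$. This determines $h_2$. We say that a close pair \emph{succeeds} at a time when $|w|\le\rho R^\gamma$ and $|u|\ge\rho^{3/2}$.

\begin{lem}\label{grow}
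Let $\sigma\le t+2R^{-3\gamma}$ be a stopping time. Suppose that an $\mathcal F_\sigma$-measurable pair, close at some time in $[t,\sigma]$, succeeds at time $\sigma$. Then the conditional probability that $\tau>t_*$ and $\mathcal A(R',t_*)$ fails is at most $R^{-2\eps}$.
\end{lem}

\begin{proof}
By \eqref{b}, $|w|\le\varpi:=R^{-\gamma/2+C\eps}$ up to time $t_*$. Let $\Psi(u)=V(u)\chi(2u/\delta_0)$, and stop when $|w|^2/|u|$ reaches $R^{\gamma/10}\varpi^2$. Until then, $|\tilde G||w|^2\le\delta_0|u|$.

In the clock of Lemma~\ref{lyap}, the drift of $\Psi(u)|w|^{2q}$ is at most $C|w|^{2q}$, and the drift of $|w|^{2q}$ is at least $q|w|^{2q}$. Thus, for a suitable constant $C'$,
\[
\Psi(u)|w|^{2q}+C'(\varpi^{2q}-|w|^{2q})
\]
is a nonnegative supermartingale. It starts below $C\varpi^{2q}$, and at the stopping time it exceeds $R^{q\gamma/10}\varpi^{2q}/C$. So we stop with probability at most $CR^{-q\gamma/10}$.

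By \eqref{bessel}, $|w_{t_*}|\ge R^{-0.55\gamma}$ outside an event of probability $CR^{-\gamma/5}$. Outside both events, at time $t_*$,
\[
|w-w'|=|u||w|\ge|w|^3R^{-\gamma/10}\varpi^{-2}\ge R^{-0.8\gamma}\ge(R')^{-\gamma}.
\]
Since $|X^a_0|,|X^b_0|\le R'$, the event $\mathcal A(R',t_*)$ occurs.
\end{proof}

\section{The force on a close pair}\label{s5}

Fix a deterministic time $s_0\in[t,t+R^{-3\gamma}]$. A close pair at time $s_0$ is \emph{regular} if $|w|\le\rho$, $|u|<\rho^{3/2}$, and both $(x_j)$ and $(y_j)$ satisfy
\begin{equation}\label{reg}
\sum_j\jb{x_j}^{-2-\eps}\Big(1\wedge\min_{k\ne j}|x_j-x_k|\Big)^{-4}\le R^{3\gamma}.
\end{equation}
The aim of this section is the following lemma.

\begin{lem}\label{trial}
Suppose that an $\mathcal F_{s_0}$-measurable pair is regular at time $s_0<\tau$. With conditional probability at least $R^{-5\gamma}$, the pair succeeds or $\tau$ occurs before time $s_0+4\delta$.
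\end{lem}

We condition on $\mathcal F_{s_0}$, shift time so that $s_0=0$, and stop at the first of $4\delta$, $\tau$ and the time of success. By \eqref{b}, $|w|\le\rho R^\gamma$ in this window, so $|u|<\rho^{3/2}$ before we stop. For a quantity $f$, we write $[f]$ for its value for $X$ minus its value for $Y$. In this section $\Delta f=f(s)-f(0)$. Put
\[
\eta_j=x_j-y_j,\qquad r_j=|x_j(0)|,\qquad G=\sum_j[x_j^{-2}],\qquad Q^2=\sum_jr_j^{-8}|\eta_j(0)|^2 .
\]
The two particles in the event $\mathcal A(R,t)$ still satisfy $|\xi^j-\xi^k|\ge R^{-\gamma}/2$, by \eqref{b}. For one of them, $\xi^j$ differs from $(\xi^a+\xi^b)/2$ by at least $R^{-\gamma}/4$, and this particle is neither $a$ nor $b$. Hence
\begin{equation}\label{Q}
Q\ge R^{-4-2\gamma}.
\end{equation}

Let $U_j$ be the complex conjugate of $v^j-(v^a+v^b)/2$, and let $B^\circ=(B^a+B^b)/2$. Since $z^{-2}$ is holomorphic, It\^o's formula gives
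\[
dG=\sum_jm_j\,(dB^j-dB^\circ)+\mathcal D\,ds,\qquad m_j=-2[x_j^{-3}],\qquad\mathcal D=-2c\sum_j[x_j^{-3}\ol{U_j}].
\]
Let $Z(s)=\sum_jm_j(0)\Delta(B^j-B^\circ)$. This is $\varsigma$ times a complex Brownian motion, where $\varsigma^2\ge\sum|m_j(0)|^2\ge Q^2/C$. It is independent of $\beta$, because their covariation vanishes. Set
\[
\Gamma=|G(0)|+\delta|\mathcal D(0)|+\varsigma\rho .
\]

\begin{lem}\label{expand}
Outside an event of probability $R^{-1/2}$, up to the stopping time,
\[
|\tilde G(s)-G(0)-s\mathcal D(0)-Z(s)|\le R^{-1/4}\Gamma .
\]
\end{lem}

\begin{proof}
Write $f\prec g$ for $f\le R^{C\gamma}g$. In a sum over particles, a term whose largest radius is $r$ may carry a further factor $r^{C\eps}$. For $r\le R^{10}$, this factor is absorbed by $\prec$. In each sum below, the terms with $r>R^{10}$ contribute at most $R^{-9}$, which is negligible by \eqref{Q}. We do not display these factors.

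With this convention, \eqref{b} gives $|\eta_j|\prec1$ and $|\Delta x_j|+|\Delta y_j|\prec\rho$. Also $|w^2-w'^2|\prec\rho^{7/2}$. Let $d_{jk}$ be the smaller of $|x_j-x_k|$ and $|y_j-y_k|$ at time $0$, and let $b_j=1\vee\max_kd_{jk}^{-1}$. By \eqref{reg} and \eqref{a},
\begin{equation}\label{bj}
\sum_{r_j\le r}b_j^4\prec r^2,\qquad\sum_{k:\,r_k\le4r_j}d_{jk}^{-2}\prec b_j^2,\qquad\sum_{k:\,r_k\le4r_j}d_{jk}^{-1}\prec r_j .
\end{equation}
Let $L=R^{4/3}$, so that $L^{-3}\prec Q$ and $\delta L\prec R^{-2/3}$. If $r_j\le4L$, then $b_j\prec R^{2/3}$. The distances from such a particle to all others therefore change only by a factor $1+o(1)$. Define
\[
A(s)=\sum_jb_j^2r_j^{-4}|\eta_j(s)|,\qquad S(s)=\sum_jr_j^{-4}|\Delta\eta_j|,
\]
and denote running suprema of absolute values by a star. Split the sum at $r_j=L$, and use the Cauchy--Schwarz inequality and \eqref{bj}. This gives
\begin{equation}\label{A}
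A^*\prec LQ+LS^*+L^{-2}\prec LQ+LS^* .
\end{equation}

\emph{Step 1: decomposition of the velocity.} By \eqref{second},
\[
U_j=-\bar x_j+\frac{3x_j}{x_j^2-w^2/2}+\sums_{k\ne j}\Big(\frac1{x_j-x_k}+\frac{x_k}{x_k^2-w^2/2}\Big).
\]
Write $U_j=U_j^0+U_j^1$, where $U_j^0$ is the value at $w=0$. Then
\begin{equation}\label{U1}
|U^1_j|\prec\delta,\qquad|[U^1_j]|\prec\delta A+\rho^{7/2}.
\end{equation}
With $F_j=\sum^*_{r_k>4r_j}x_k^{-2}$, we have
\begin{equation}\label{U0}
U^0_j=-\bar x_j+\frac3{x_j}+\sum_{k\ne j,\ r_k\le4r_j}\Big(\frac1{x_j-x_k}+\frac1{x_k}\Big)-x_jF_j+\sum_{r_k>4r_j}\frac{x_j^2}{x_k^2(x_j-x_k)} .
\end{equation}
Using \eqref{PV} and $[F_j]=G-\sum_{r_k\le4r_j}[x_k^{-2}]$, we obtain
\begin{equation}\label{F}
|F_j|\prec1,\qquad|\Delta F_j|\prec\rho/r_j,\qquad|[F_j]|\prec\min\{|G|+r_jA,\ r_j^{-1}\}.
\end{equation}

\emph{Step 2: the $\eta_j$ are nearly constant.} We have $d\eta_j/ds=c\ol{[U_j]}$. For $r_j\le L$, \eqref{U0} and \eqref{F} give
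\[
|[U^0_j]|\prec|\eta_j|+\sum_{k\neq j,\ r_k\le4r_j}\Big(\frac{|\eta_j|+|\eta_k|}{d_{jk}^2}+\frac{|\eta_k|}{r_k^2}\Big)+r_j|G|+r_j^2A .
\]
By \eqref{bj} and \eqref{U1}, it follows that $\sum_{r_j\le L}r_j^{-4}|[U_j]|\prec|G|+A+\rho^{7/2}$.

For $r_j>L$, we claim that $|\Delta\eta_j|\prec\delta b_j$. Suppose first that the displacement allowed by \eqref{b} near particle $j$ is less than $1/(10b_j)$. Then $|U_j|\prec b_j$ throughout the window, for both solutions, by \eqref{a} and \eqref{c}. In the opposite case, $|\Delta\eta_j|\prec\rho\prec\delta b_j$. This proves the claim.

We conclude that $S^*\prec\delta(G^*+A^*+L^{-2})$. Since $\delta L\prec R^{-2/3}$, \eqref{A} yields
\begin{equation}\label{S}
S^*\prec\delta(G^*+LQ),\qquad A^*\prec G^*+LQ,\qquad\sum_jr_j^{-3}|\Delta\eta_j|\prec LS^*+\frac\delta L\prec\delta L(G^*+LQ).
\end{equation}

\emph{Step 3: the drift is nearly constant.} We show that, for a.e.\ $s$,
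\begin{equation}\label{D}
|\Delta\mathcal D|\prec\rho(G^*+A^*)+\sum_jr_j^{-3}|\Delta\eta_j|+\delta L^{-2}+\rho^{7/2}.
\end{equation}
The contribution of $U^1$ obeys this bound, by \eqref{U1}. Insert \eqref{U0} for the rest. The resulting series of differences converges absolutely at time $0$ and at a.e.\ time, by \eqref{b} and a first moment bound from \eqref{fischer}. So it can be rearranged. For a smooth function $f$ of one or two positions, Taylor's formula gives
\begin{equation}\label{taylor}
|\Delta[f]|\prec\rho\sum_{j,k}|\partial_j\partial_kf||\eta_j(0)|+\sum_j|\partial_jf||\Delta\eta_j|,
\end{equation}
with suprema of the derivatives over the intermediate points. There are four kinds of terms.

(i) The one-particle terms have $|\partial^lf|\prec r_j^{-2-l}$, and \eqref{taylor} suffices.

(ii) Consider two-particle terms whose radii satisfy $r'>4r$. Each has size $r^{-1}r'^{-3}$, and each derivative costs the inverse of the corresponding radius. Sum \eqref{taylor} over the other particle. For either particle $j$, the coefficient of $\rho|\eta_j|$ is then $\prec r_j^{-4}$, and the coefficient of $|\Delta\eta_j|$ is $\prec r_j^{-3}$.

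(iii) Consider the products $f(x_j)\ol{F_j}$, where $f(z)=\bar z/z^3$. Then
\[
|\Delta[f\ol{F_j}]|\le|\Delta[f]|\,|F_j(s)|+|[f](0)|\,|\Delta F_j|+|\Delta f(y_j)|\,|[F_j](s)|+|f(y_j(0))|\,|\Delta[F_j]| .
\]
By \eqref{F}, the first two terms are as in (i), and the third sums to $\prec\rho(G^*+A^*)$. For the fourth, apply \eqref{taylor} to each $x_k^{-2}$ and use $\sum_{r_j<r_k}r_j^{-2}\prec1$.

(iv) For radii within a factor $4$ of each other, say of order $r$, add the terms $(j,k)$ and $(k,j)$. This gives $\Phi(x_j,x_k)$, where
\[
\Phi(z,z')=\frac{z^{-3}-z'^{-3}}{\bar z-\bar z'}+\frac1{z^3\bar z'}+\frac1{z'^3\bar z},\qquad|\partial^l\Phi|\le Cr^{-4}|z-z'|^{-l}.
\]
Suppose first that the displacements of the two particles, in both solutions, are less than $d_{jk}/100$. Then
\[
|\Delta[\Phi]|\prec\rho r^{-4}d_{jk}^{-2}(|\eta_j(0)|+|\eta_k(0)|)+r^{-4}d_{jk}^{-1}(|\Delta\eta_j|+|\Delta\eta_k|).
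\]
Indeed, this follows from \eqref{taylor} if $|\eta_j(0)-\eta_k(0)|\le d_{jk}/10$. Otherwise, it follows from the bound $|\Delta\Phi|\prec\rho r^{-4}/d_{jk}$ for each solution separately. We sum by \eqref{bj}. For the remaining pairs, $r>L$ and $d_{jk}\prec\rho$. Hence $|\Delta[\Phi]|\prec r^{-4}\prec\delta r^{-4}d_{jk}^{-2}$, and these terms sum to $\prec\delta L^{-2}$. This proves \eqref{D}.

Combining \eqref{Q}, \eqref{S} and \eqref{D}, we obtain
\[
\delta|\Delta\mathcal D|\prec R^{-2}G^*+(\rho^2L+\rho^3L^2+\rho^{9/2}R^4)\,Q\rho\prec R^{-2}G^*+R^{-1/3}\Gamma .
\]

\emph{Step 4: conclusion.} Stop also when $|G|$ reaches $R^\gamma\Gamma$. By the Cauchy--Schwarz inequality, $\sum r_j^{-5}|\eta_j(0)|\prec Q$. Hence \eqref{taylor} and \eqref{S} give
\[
\rho\sum_j|\Delta m_j|\prec\rho(\rho Q+S^*)\prec R^{-2/3}\Gamma,\qquad|\tilde G-G|\prec\delta(Q+S^*)\prec R^{-1}\Gamma .
\]
By Doob's inequality, the martingale $\sum_j\int\Delta m_j\,(dB^j-dB^\circ)$ stays below $R^{-0.3}\Gamma$, outside an event of probability $R^{-0.6}$. This proves the asserted bound up to the additional stopping time. That time is not reached if $\sup|Z|\le R^\gamma\Gamma/2$, and this condition fails with superpolynomially small probability.
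\end{proof}

\begin{proof}[Proof of Lemma~\ref{trial}]
Choose $s_1\in\{\delta,2\delta\}$ with $|G(0)+s_1\mathcal D(0)|\ge(|G(0)|+\delta|\mathcal D(0)|)/5$. Put
\[
g=G(0)+s_1\mathcal D(0)+Z(s_1),\qquad\rho_1=\rho R^{-\gamma},\qquad s_2=s_1+R^\gamma\rho_1^2 .
\]
Since $Z$ and $\beta$ are independent, the event
\begin{equation}\label{dive}
\{|g|\ge\Gamma/5,\ \rho_1\le\mathfrak b_{s_1}\le2\rho_1\}
\end{equation}
has probability at least $R^{-4\gamma}/C$. Stop, in addition, at the first $s\in[s_1,s_2]$ with $|\tilde G-g|>R^{-\gamma/4}\Gamma$. By Lemma~\ref{expand} and $s_2-s_1=R^{-\gamma}\delta$, this additional stop is used with probability at most $2R^{-1/2}$. It therefore suffices to prove the following: on \eqref{dive}, with conditional probability at least $1/C$ given $\mathcal F_{s_1}$, some stop occurs by time $s_2$.

Measure $w$ in units of $\rho_1$, time in units of $\rho_1^2$, and $\vartheta=w-w'$ in units of $\rho_1^3|g|$. By \eqref{bessel}, $w$ starts at time $s_1$ in the annulus $2/3<|w|<5/2$. Let $g_0=g/|g|$. While $1/2\le|w|\le3$, \eqref{diff} reads
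\[
\dot\vartheta=-c\big(\bar\vartheta/\bar w^2+\bar g_0\bar w\big)+o(1)(1+|\vartheta|).
\]
Choose a unit complex number $e$ with $-c\bar e=|c|e$. For a constant $w$ of modulus one, and without the error term, the quantity
\[
\Lambda_w=\re\big(\bar e\,(\vartheta\bar w+g_0w^2)\big)
\]
satisfies $\dot\Lambda_w=|c|\Lambda_w$. The mean of $\Lambda_w^2$ over the unit circle is $(1+|\vartheta|^2)/2$. Hence there is an $\mathcal F_{s_1}$-measurable point $w_*$ of the circle with $|\Lambda_{w_*}|\ge(1+|\vartheta|)/2$ at time $s_1$.

Let $M$ be a large constant. Consider a path that moves to $w_*$ inside the annulus in a short time, and then rests at $w_*$ for a long time depending on $M$. If $w$ stays in a thin enough tube around this path, Gronwall's lemma gives $|\vartheta|\ge2M$ at its end. In the annulus, $w$ is a Brownian motion with bounded drift. By Girsanov's theorem, with probability at least $1/C(M)$, either $w$ stays in the tube or a stop occurs. At the end of the tube we have, in the original units, $|w|\approx\rho_1$ and $|u|\ge M|g|\rho_1^2$.

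From this time on, apply Lemma~\ref{lyap} and the maximal inequality. With $m=2$ and $M$ large, the condition $|\tilde G||w|^2\le\delta_0|u|$ persists until we stop, with probability at least $0.9$. With $m=n$, the ratio $|w|^n/|u|$ meanwhile stays below a constant times its initial value, with probability at least $0.9$. By \eqref{bessel}, with probability at least $0.9$, we either stop or have $|w_{s_2}|\ge R^{\gamma/4}\rho_1$. Suppose that these three events occur and there is no stop by time $s_2$. Then, at time $s_2$,
\[
|u|\ge R^{n\gamma/4}\Gamma\rho_1^2/C>1,
\]
by \eqref{Q} and $n\gamma/4=10$. This contradicts $|u|<\rho^{3/2}$.
\end{proof}

\section{Proof of Theorems \ref{step} and \ref{large}}\label{s6}

\begin{proof}[Proof of Theorem~\ref{step}]
We show that, with high probability, there are many opportunities to apply Lemma~\ref{trial}. Let $\rho_0=R^{-1/2+\gamma}$. In $[t,t+R^{-3\gamma}]$, we use \emph{coarse} times with spacing $2\rho_0^2$ and \emph{fine} times with spacing $4\delta$.

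At a coarse time, count the pairs with $|X^a|\le R'/4$ and $\rho_0\le|w|\le2\rho_0$. By \eqref{fischer}, the mean is of order $R'^2\rho_0^4=R^{2\gamma}$, and the variance is at most a constant times the mean. The expected number of such pairs having a third particle within $2R^{-\eps}$ is $O(R^{2\gamma-2\eps})$. So, outside probability $O(R^{-2\eps})$, one of the pairs has no such third particle. By Markov's inequality, outside probability $O(R^{-2\eps})$, this holds for at least half of the coarse times. Their number is of order $R^{1-5\gamma}$.

Choose one such pair at each of these times. A four-dimensional Bessel process started in $[\rho_0,2\rho_0]$ reaches $\rho/4$ within time $\rho_0^2$, and then stays below $\rho/2$ for time $4\delta$, with probability at least $(\rho/\rho_0)^2/C=R^{-1+18\gamma}/C$. In that case, by \eqref{bessel}, the pair is close and has $|w|\le\rho$ at a fine time before the next coarse time, unless $\tau$ intervenes. These bounds are conditional on the past. Hence, on $\{\tau>1\}$ and outside an additional event of superpolynomially small probability, at least $R^{13\gamma}/C$ fine times have a close pair with $|w|\le\rho$.

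Next we count the fine times at which $X$ has a pair with $|X^a|\le R'$ and $|w|\le2\rho$ that violates \eqref{reg}. Put $\omega(z)=R^{-3\gamma}\jb z^{-2-\eps}$, and let $d_j=1\wedge\min_k|x_j-x_k|$. The indicator of a violation is at most $\sum_j1\wedge(\omega(x_j)d_j^{-4})$. By \eqref{fischer}, the expected number of these times is at most
\[
C\,\frac{R^{-3\gamma}}\delta R'^2\rho^4\int_\C\Big(\omega(z)+\int_0^1\big(1\wedge\omega(z)r^{-4}\big)r^3\,dr\Big)dz\le CR^{12\gamma}\log R .
\]
The same bound holds for $Y$. Note that $|w|\le\rho$ and $|u|<\rho^{3/2}$ imply $|w'|\le2\rho$. Therefore, outside probability $O(R^{-2\eps})$, at least $R^{12\gamma}$ fine times have a close pair that either succeeds at once or is regular.

By Lemma~\ref{trial}, the probability that this occurs, that $\tau>1$, and that no chosen pair succeeds is at most $(1-R^{-5\gamma})^{R^{12\gamma}}$. Applying Lemma~\ref{grow} at the first success completes the proof.
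\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
We may assume $T\le1$. Fix $\alpha>0$, and choose $\kappa$ so that \eqref{a}--\eqref{c} hold on $[0,1]$ with probability at least $1-\alpha$. Let $R_l=R_0^{(1-\gamma)^{-l}}$. Take $R_0\ge R(h,\kappa)$ so large that $\sum_lR_l^{-\gamma}\le T/2$ and $\sum_lR_l^{-\eps}\le\alpha$. Choose $J$ such that, with probability at least $1-\alpha$, all labels with $|X_0^j|\le R_0$ are at most $J$.

Let $\Pi(X_0,B,\cdot)$ be the conditional law of $X$ given $(X_0,B)$. For $m>1$, let $B^{(m)}$ be obtained from $B$ by reversing the sign of the increments of $B^m$ on an interval $[0,t_m]$. Given $(X,B)$, sample $Y=Y^{(m)}$ from $\Pi(X_0,B^{(m)},\cdot)$. The processes $B$ and $B^{(m)}$ have the same law and generate the same filtration. So, as in the Yamada--Watanabe construction, $(X,B)$ and $(Y,B^{(m)})$ are equilibrium solutions for a common filtration, and $Y$ has the law of $X$.

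The velocities are a.s.\ square integrable in time. Hence, as $t_m\to0$,
\[
\xi^m_{t_m}-\xi^1_{t_m}=2B^m_{t_m}+o(\sqrt{t_m})\qquad\text{in probability}.
\]
Fix $t_m\le T/2$ so that this variable is nonzero with probability greater than $1-\alpha$. Then $\PP(\mathcal A(R_l,t_m))\ge1-\alpha$ for some $l$. Applying Theorem~\ref{step} $l$ times, we obtain
\begin{equation}\label{closed}
\PP\Big(\max_{j,k\le J}\sup_{s\le T}|\xi^j_s-\xi^k_s|\ge R_0^{-\gamma}\Big)\ge1-5\alpha\qquad\text{for all }m>1.
\end{equation}

For bounded measurable $F$, we have $F(X_0,B^{(m)})\to F(X_0,B)$ in $L^2$. This follows by approximating $F$ by functions of $X_0$ and finitely many $B^j$. Consequently,
\[
\E f(X)g(Y^{(m)})\to\E f(X)g(\tilde X)
\]
for all bounded measurable $f,g$. Thus $(X,Y^{(m)})$ converges in law to $(X,\tilde X)$. The event in \eqref{closed} is closed, so $X\ne\tilde X$ on $[0,T]$ with probability at least $1-5\alpha$. Since $\alpha$ is arbitrary, the theorem follows.
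\end{proof}

\section{Proof of Theorem \ref{small}}\label{s7}

The notation of Sections~\ref{s4}--\ref{s6} is no longer in force. Let $|h|\le1$, and let $X,Y$ be as in Theorem~\ref{small}. Put $z_j=X_0^j=Y_0^j$, $\xi_j=X^j-Y^j$, $X^{jk}=X^j-X^k$ and $Y^{jk}=Y^j-Y^k$. It suffices to prove $X=Y$ on $[0,T]$ for a small absolute constant $T$, because the argument can then be restarted.

\subsection{Control of the singular interaction}

The first lemma is a dynamical Hardy inequality. It rests on the forward and backward decomposition of Lyons and Zheng \cite{LyZ}. Let
\[
\mathsf k_m(z)=\{1-\chi(2^mz)\}\chi(2^{-m}z)/\bar z .
\]

\begin{lem}\label{hardy}
Let $\theta_t\in C_c^\infty(\C;[0,1])$ be deterministic and piecewise constant in $t$. For every $\eps>0$,
\[
\E\exp\int_0^T\sum_j\Big\{\Big(\frac12-\eps\Big)\theta_t^2|v^j_t|^2-\theta_t^2-\frac{|\nabla\theta_t|^2}{4\eps}\Big\}(X^j_t)\,dt\le1 .
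\]
\end{lem}

\begin{proof}
Let $u^j=\theta(X^j)^2\sum_k\mathsf k_m(X^{jk})$. By \eqref{b}, only finitely many particles are involved. Add the It\^o integrals $\sum_j\int u^j\cdot dX^j$ taken along $X$ and along its time reversal. By considering Riemann sums, we see that the result is minus the covariation, namely $-\int\sum_j\operatorname{div}_ju^j\,dt$.

The forward and backward drifts add up to $(c+\bar c)v^j=2v^j$. As $m\to\infty$, we have $\sum_j|u^j-\theta^2v^j|^2\to0$ in $L^1$, by \eqref{fischer} and \eqref{Ek}. The inner cut-off contributes $O(4^{-m})$ to the divergence in $L^1$. The outer cut-off contributes $-2\theta^2$ per particle in the limit, by Lemma~\ref{conc}. Hence
\[
M+\hat M=-2\int_0^T\sum_j\big(\theta^2|v^j|^2+\theta\nabla\theta\cdot v^j-\theta^2\big)\,dt .
\]
Here $M$ and $\hat M$ are the terminal values of a forward and a backward martingale. Both have bracket $\jb M=\int\sum\theta^4|v^j|^2dt$. By the Cauchy--Schwarz inequality for the two exponential supermartingales, $\E\exp\{-(M+\hat M+\jb M)/2\}\le1$. The claim follows from $\theta^4\le\theta^2$ and Young's inequality.
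\end{proof}

Let $R$ be large, let $L=\sqrt{\log R}$, and let $\ell$ be a power of $2$ of order $\sqrt L$. A \emph{cell} is a point $x\in L\Z^2$ with $|x|\le R+L$. It is \emph{inner} if $|x|\le R/2$, and \emph{outer} otherwise. Set
\[
V_x=\frac12\sum_{|X^j-x|\le12L}|v(X^j,\mathsf X)|^2+\frac12\sum_{|Y^j-x|\le12L}|v(Y^j,\mathsf Y)|^2 .
\]

Call a time \emph{exceptional} if, for $X$ or $Y$ and some $|z|\le3R$,
\[
D(z,\ell)\text{ contains more than }C_0\ell^2\text{ particles}\qquad\text{or}\qquad\Big|\sum_{2^k>\ell}E_k(z)\Big|>C_0\ell .
\]
For fixed $z$, Lemma~\ref{conc} bounds both probabilities by $C\exp(C\ell^4-C_0\ell^4/C)$. To see this, apply it to a small multiple of $\ell^2$ times a bump function, and of $\ell^3$ times the kernel of $\sum_{2^k>\ell}E_k$. Take a union bound over a polynomially fine grid, and use Markov's inequality for the gradient. For $C_0$ large, a given time is then exceptional with probability at most $R^{-100}$.

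Let $K_t=L^2$ at ordinary times. At exceptional times, add to this the sum of the inverse squared distances over all pairs in $D(0,3R)$, for both solutions. This sum has $L^{3/2}$-norm $O(R^4)$, by \eqref{fischer}.

Let $\mathcal G$ be the event on which the following hold on $[0,T]$, for both solutions.
\begin{itemize}
\item[(G.1)] The bounds \eqref{a}--\eqref{c} hold with $\eps=o(1)$ and $\kappa=R^{o(1)}$.
\item[(G.2)] Each disc $D(z,L)$ with $|z|\le3R$ contains between $L^2/2$ and $2L^2$ of the $z_j$.
\item[(G.3)] Each particle with $|z_j|\le2R$ stays within $C\sqrt TL$ of $z_j$.
\item[(G.4)] $\int_0^TK\,dt\le TL^2+1$, and $\int_0^TV_x\,dt\le CL^2$ for all $x\in L\Z^2\cap D(0,3R)$.
\end{itemize}
Then $\PP(\mathcal G)\to1$ as $R\to\infty$, if the terms $o(1)$ decrease slowly enough. Indeed, (G.1) and (G.2) follow from Lemmas~\ref{apriori} and~\ref{conc}, and the bound on $K$ follows from H\"older's inequality. The bound on $V_x$ follows from Lemma~\ref{hardy}; the time integral of the particle number is controlled by Jensen's inequality and Lemma~\ref{conc}. Finally, (G.3) follows from (G.4), the Cauchy--Schwarz inequality and Gaussian tails.

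We take $C\sqrt T\le1/10$. Pathwise statements below are meant on $\mathcal G$. Semimartingales are stopped when one of its conditions first fails.

Call $\{j,k\}$ a \emph{near pair} if $|z_j-z_k|\le2L$, and put
\[
P_{jk}=|X^{jk}|^{-2}+|Y^{jk}|^{-2}.
\]
The next lemma uses Melnikov's identity \cite{Me}, as do the many-particle Hardy inequalities of \cite{HHLT}. The constant $1+\eps$ in part (2) is essential.

\begin{lem}\label{meln}
Let $x$ be a cell.

\textup{(1)} If $|z_j-x|\le10L$, then $\sum_kP_{jk}\le C(V_x+K)$, where the sum is over near pairs.

\textup{(2)} Let $\eps>0$, and let $\zeta$ be a unit vector in $\ell^2$ supported in $\{j:|z_j-x|\le8L\}$. There exists a set $\Pi$ of near pairs such that
\[
\sum_\Pi P_{jk}\le(1+\eps)V_x+C_\eps K,\qquad\sum_{\text{near pairs}\,\notin\,\Pi}P_{jk}|\zeta_j-\zeta_k|^2\le\eps V_x+CK .
\]
\end{lem}

\begin{proof}
Both claims are trivial at exceptional times. At other times, let $I$ be a set of $n$ particles of $X$ in $D(0,2R)$. Let $\psi$ be a $(1/\ell)$-Lipschitz function with values in $[0,1]$, equal to $1$ within distance $\ell$ of $I$ and to $0$ beyond distance $2\ell$. Put $\psi_j=\psi(X^j)$ and $w_j=\sum_{k\ne j}\psi_k/\ol{X^{jk}}$.

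For three points, the sum of $1/(X^{jk}\ol{X^{jl}})$ over all six orderings is the inverse square of the circumradius. It is therefore nonnegative, and
\[
\sum_j\psi_j|w_j|^2\ge\sum_{j\ne k}\psi_j\psi_k^2|X^{jk}|^{-2}.
\]
On the other hand, on the support of $\psi$,
\[
\psi_jv^j-w_j=\sum_{k\neq j}\frac{\chi(X^{jk}/\ell)(\psi_j-\psi_k)-\{1-\chi(X^{jk}/\ell)\}\psi_k}{\ol{X^{jk}}}+\psi_j\sum_{2^k>\ell}E_k(X^j)=O(n\ell).
\]
This support contains $O(n\ell^2)$ particles, and $\ell^4\le CK$. Hence
\begin{equation}\label{loc}
\sum_{j<k,\ \psi_j=\psi_k=1}2|X^{jk}|^{-2}\le(1+\eps)\sum_{\psi_j>0}|v^j|^2+C_\eps n^3K .
\end{equation}
For fixed $j$, the near pairs with $|X^{jk}|>\ell/4$ contribute at most $C\log L$ to $\sum_k|X^{jk}|^{-2}$. The same bounds hold for $Y$. Taking $I=\{j\}$ proves (1).

For (2), let $I=\{j:|\zeta_j|^2\ge\eps'\}$, and let $\Pi$ consist of the near pairs meeting $I$. The first bound follows from \eqref{loc}. For the second, tile the plane by squares of side $\ell/4$, and apply \eqref{loc} around one particle in each occupied square. Multiply by the largest $|\zeta_j|^2$ with $j\notin I$ in that square, and sum. These maxima are at most $\eps'$, and their sum is at most $1$. We obtain the bound $C\eps'V_x+CK$, and we choose $\eps'=\eps/C$.
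\end{proof}

\subsection{The local equation}

Let $\Lambda=\{j:|z_j|\le R\}$ and $a_{jk}=1/(X^{jk}Y^{jk})$. For $j\in\Lambda$, \eqref{second} gives
\begin{equation}\label{lin}
\dot\xi_j=-c\,\xi_j+c\,\ol{(\mathcal N\xi)_j+(\mathcal T\xi)_j+e_j},
\end{equation}
where $e_j$ is the contribution of the particles outside $\Lambda$, and
\[
(\mathcal N\xi)_j=\sum_{k\in\Lambda}\chi_{jk}a_{jk}(\xi_k-\xi_j),\qquad(\mathcal T\xi)_j=\sum_{k\in\Lambda}b_{jk}(\xi_k-\xi_j).
\]
Here $\chi_{jk}=\chi((z_j-z_k)/L)$ and $b_{jk}=(1-\chi_{jk})a_{jk}$. Put $n_{jk}=1+|z_j-z_k|/L$. By (G.3), whenever $n_{jj'},n_{kk'}\le n_{jk}/4$,
\begin{equation}\label{CZ}
|b_{jk}|\le\frac C{L^2n_{jk}^2},\quad|b_{jk}-b_{j'k}|\le\frac{Cn_{jj'}}{L^2n_{jk}^3},\quad|b_{jk}-b_{j'k}-b_{jk'}+b_{j'k'}|\le\frac{Cn_{jj'}n_{kk'}}{L^2n_{jk}^4}.
\end{equation}
The first bound holds for all $j,k$.

Fix $\alpha\in(0.9,1)$, to be chosen later. For an inner cell $x$, let $n_j=1+|z_j-x|/L$. A \emph{molecule} at $x$ is a vector $m\in\C^\Lambda$ such that
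\[
\sum_jm_j=0,\qquad|m_j|\le L^{-1}n_j^{-2-\alpha},\qquad|m_j-m_k|\le L^{-1}n_{jk}^\alpha n_j^{-2-2\alpha}\quad\text{if }n_{jk}\le n_j/2 .
\]
The following is a discrete form of a standard fact about singular integrals; cf.\ \cite{CW}.

\begin{lem}\label{mol}
If $m$ is a molecule at $x$, then so is $\mathcal Tm/(C_\alpha L^2)$.
\end{lem}

For a cell $x$, put
\[
\theta_j=\chi\Big(\frac{z_j-x}{4L}\Big),\qquad\xi^x=\frac{\sum\theta_j^2\xi_j}{\sum\theta_j^2},\qquad\zeta_j=\theta_j(\xi_j-\xi^x),\qquad o_x=\|\zeta\|_{\ell^2}.
\]
Thus $o_x$ measures the oscillation of $\xi$ near $x$. We have $o_x(0)=0$ and $o_x\le CL^2$. For a large constant $M_1$, define the continuous nondecreasing process
\[
O_x(t)=\sup_{s\le t}\ o_x(s)\exp\int_s^t(V_x/4+M_1K),
\]
and let $k(x)=(1+|x|/L)^{-2-2\alpha}$. This kernel is the rigorous form of the decay $r^{-4}$ in the Introduction.

\begin{lem}\label{local}
There exists $C_\alpha$ with the following property. Let $M_1\ge C_\alpha$, let $T\le1/C_\alpha$, and let $R$ be large. Then, for every inner cell $x$, we have $\dot\zeta=c\,\ol{\mathcal N\zeta}+f$ with
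\[
\|f\|\le C_\alpha(\sqrt T\,V_x+K)\Big(R^{-1/3}+\sum_yk(x-y)O_y\Big).
\]
\end{lem}

\begin{proof}
\emph{The exterior.} For $|z_j|\le0.7R$, we have $e_j=g_X(X^j)-g_Y(Y^j)$, where
\[
g_X(z)=\ol{E(z,\mathsf X)}+\bar z-\sum_{k\in\Lambda}\frac{1-\chi(z-X^k)}{z-X^k}.
\]
By \eqref{second}, $g_X$ is holomorphic in $D(0,0.9R)$. By (G.1)--(G.3), $|g_X|\le CR$ and $|g_X-g_Y|\le R^{o(1)}$ there. Cauchy's estimates give
\begin{equation}\label{ext}
e_j=(g_X-g_Y)(x)+g_X'(x)\xi_j+O(n_jR^{-1+o(1)}),\qquad|g_X'(x)|\le C .
\end{equation}
For the other $j\in\Lambda$, solve \eqref{lin} for $e_j$ and use Lemma~\ref{meln}(1). This gives $|e_j|\le R^{o(1)}(V_y+K)$, where $y$ is the cell nearest to $z_j$.

\emph{The far field.} Let $S_x$ be the supremum of $|\sum m_j\xi_j|$ over all molecules at $x$. Test \eqref{lin} with a molecule; the set of molecules is closed under conjugation. Since $\mathcal T$ is symmetric, its contribution is at most $CKS_x$, by Lemma~\ref{mol}. By \eqref{ext} and (G.4), the exterior contributes $CS_x$ and an error whose time integral is $R^{-\alpha+o(1)}$. Finally, the Cauchy--Schwarz inequality in each cell and Lemma~\ref{meln}(1) give
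\[
\Big|\sum_jm_j(\mathcal N\xi)_j\Big|\le\sum_{\text{near pairs in }\Lambda}|a_{jk}||m_j-m_k||\xi_j-\xi_k|\le C\sum_yk(x-y)(V_y+K)o_y .
\]
Note that $o_y(s)\le O_y(t)\exp\{-\int_s^t(V_y/4+M_1K)\}$. Gronwall's lemma and (G.4) therefore yield
\begin{equation}\label{Sx}
S_x(t)\le R^{-1/3}+C\sum_yk(x-y)O_y(t).
\end{equation}

\emph{The equation for $\zeta$.} Let $\tilde o$ be the $\ell^2$-norm of $\xi-\xi^x$ over $|z_j-x|\le10L$. Neighboring cells share at least $L^2/2$ particles, so $\tilde o\le C\sum_{|y-x|\le20L}o_y$. Write
\[
(\mathcal T\xi)_j=\sum_kb_{jk}(\xi_k-\xi^x)-(\xi_j-\xi^x)\sum_kb_{jk}.
\]
The second term contributes at most $CK\tilde o$ to $\|f\|$. By \eqref{CZ}, the difference of the first term at two points of the support of $\theta$ is the pairing of $\xi$ with $C/L$ times a molecule. So the first term contributes at most $CS_x$. By \eqref{ext}, the terms $-c\xi$ and $e$ contribute at most $C\tilde o+R^{-1/3}$.

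For the near part, we have
\[
\theta_j(\mathcal N\xi)_j=(\mathcal N\zeta)_j+\sum_k\chi_{jk}a_{jk}(\theta_j-\theta_k)(\xi_k-\xi^x).
\]
By (G.3), $|\theta_j-\theta_k|\le C(\sqrt T+|X^{jk}|/L)$. By Lemma~\ref{meln}(1), the absolute row and column sums of the last kernel are at most
\[
C\sqrt T(V_x+K)+C\sqrt{V_x+K}\le C(\sqrt T\,V_x+K).
\]
By Schur's test, this term contributes at most $C(\sqrt T\,V_x+K)\tilde o$. The near part of $\theta\,d\xi^x/dt$ obeys the same bound, because
\[
\sum_j\theta_j^2(\mathcal N\xi)_j=\sum_k(\xi_k-\xi^x)\sum_j\chi_{jk}a_{jk}(\theta_j^2-\theta_k^2).
\]
Combining these estimates with \eqref{Sx} proves the lemma.
\end{proof}

\subsection{The gain from the angular noise}

Constants will be chosen in the following order: small absolute constants $\eta$ and $\eps\le\eta$; then $h_1$ and $\alpha$; then a large $M$; then $M_1$; and finally $T$. We write $C_*$ for constants that may depend on all of these except $T$. For an inner cell, set
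\[
J_x=R^{-1/3}+M^{-1}\sum_yk(x-y)O_y,\qquad I_x=\mathbf 1\Big\{o_x\ge J_x,\ \frac d{dt}\log o_x\ge(1-\eta)V_x+M_1K\Big\}.
\]
For an outer cell, set $I_x=0$. Define the nondecreasing process
\[
\Gamma_x(t)=\int_0^t\{1-\eta+(\eta+3\eps)I_x\}V_x\,ds .
\]

\begin{lem}\label{gain}
The constants $\eta,\eps$, and absolute constants $c_0\in(0,1)$ and $m>2/c_0$, can be chosen so that the following holds whenever $h_1$ is small, $M_1$ is large and $T$ is small.

\textup{(1)} If $x$ is inner and $o_x\ge J_x$, then $d\log o_x\le d\Gamma_x+M_1K\,dt$.

\textup{(2)} For every cell, there exist a process $\phi_x$ with values in $[0,1]$ and a continuous local martingale $Z_x$ such that
\[
d\Gamma_x+d\phi_x\le(1-c_0)V_x\,dt+C_*K\,dt+dZ_x-\frac m2\,d\jb{Z_x}.
\]
\end{lem}

\begin{proof}
For outer cells take $\phi_x=Z_x=0$; we will have $c_0\le\eta$. Let $x$ be inner, and write $V=V_x$ and $I=I_x$. For a near pair, put
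\[
s_{jk}=-\frac{\re\{(\zeta_j-\zeta_k)^2\,\ol{X^{jk}Y^{jk}}\}}{\|\zeta\|^2(|X^{jk}|^2+|Y^{jk}|^2)},\qquad\text{so that}\quad|s_{jk}|\le\frac{|\zeta_j-\zeta_k|^2}{2\|\zeta\|^2}\le1 .
\]
For two distinct pairs, the middle quantities add up to at most $3/2$. Hence at most one pair has $s_{jk}>0.9$. Moreover,
\[
\re\sum_j\zeta_j(\mathcal N\zeta)_j=\|\zeta\|^2\sum_{j<k}\chi_{jk}s_{jk}P_{jk},\qquad\|\mathcal N\zeta\|\le C(V+K)\|\zeta\| .
\]
Suppose $o_x\ge J_x/2$. If $|h|\le\eps/C$ and $M\sqrt T$ is small enough, Lemmas~\ref{meln} and~\ref{local} give
\begin{equation}\label{rate}
\|\dot\zeta\|\le(CV+C_*K)\|\zeta\|,\qquad\frac d{dt}\log o_x\le\sum_\Pi s_{jk}^+P_{jk}+2\eps V+C(\alpha,M)K .
\end{equation}
For large $M_1$, the last expression is at most $(1+3\eps)V+M_1K$. This proves (1).

When $I=1$, \eqref{rate} and Lemma~\ref{meln}(2) give
\[
\sum_\Pi s_{jk}^+P_{jk}\ge(1-4\eta)\sum_\Pi P_{jk},\qquad\sum_\Pi P_{jk}\ge(1-3\eta)V+K .
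\]
All pairs but one have $s_{jk}\le0.9$. Therefore one pair satisfies
\begin{equation}\label{one}
s_{jk}\ge1-8\eta,\qquad P_{jk}\ge V/2 .
\end{equation}

Let $\chi_1$ be smooth and nondecreasing, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define
\[
\phi=\chi_1(o_x/J_x)\sum_{j<k}(s_{jk}-0.9)_+^3\in[0,1].
\]
Since $J_x$ is nondecreasing, its variation can only decrease $\phi$. The function $s=s_{jk}$ is homogeneous of degree $0$ in $\zeta$ and in $(X^{jk},Y^{jk})$. Its scale-invariant first and second derivatives are bounded by absolute constants. Since $s\le1$, its scale-invariant gradient is at most $C\sqrt{1-s}$.

Put $r^2=|X^{jk}|^2+|Y^{jk}|^2$. Then $r^{-2}\le P_{jk}\le C(V+K)$, and the velocities of the two particles are at most $C\sqrt V$. The noise translates $X^{jk}$ and $Y^{jk}$ by the same vector. Along this translation, the numerator of $s$ is harmonic and $\Delta r^2=8$. Hence the second-order It\^o term of $s$ is
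\[
\Delta s=-(8s+2\nabla s\cdot\nabla r^2)/r^2 .
\]
Under \eqref{one}, $|X^{jk}|$ and $|Y^{jk}|$ are nearly equal, so $\Delta s\le-P_{jk}\le-V/2$. By \eqref{rate}, all first-order terms are then at most $C\sqrt\eta\,V+C_*K$.

Consequently, for small $\eta$, there exist absolute constants $c_1,C$ and a continuous local martingale $Z$ such that
\[
d\phi\le\{-c_1I+C(1-I)\}V\,dt+C_*K\,dt+dZ,\qquad d\jb Z\le C(\eta I+1-I)(V+K)\,dt .
\]
Set $\phi_x=a\phi$, $Z_x=aZ$ and $m=10/(ac_1)$, where $a$ is small. Consider the coefficient of $V\,dt$ in $d\Gamma_x+d\phi_x+\frac m2d\jb{Z_x}$. It is at most
\[
1+3\eps-ac_1+Ca\eta/c_1\quad\text{if }I=1,\qquad1-\eta+Ca/c_1\quad\text{if }I=0 .
\]
Choose $\eta$ small, then $a\ll\eta$, and then $\eps\ll a$. Both numbers are then at most $1-c_0$, where $c_0=ac_1/4$.
\end{proof}

\subsection{Fractional moments}

Since $m>2/c_0$, we can fix $p$ and $p'$ such that
\begin{equation}\label{pp}
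\frac12<p<p'<1,\qquad p'\,\frac{1-c_0}{1-1/m}<\frac12 .
\end{equation}
For a sequence of cells $\mathbf x=(x_0,\dots,x_N)$, let
\[
G(\mathbf x)=\sup_{0=t_0\le t_1\le\dots\le t_{N+1}=T}\ \sum_{i=0}^N\{\Gamma_{x_i}(t_{i+1})-\Gamma_{x_i}(t_i)\}.
\]

\begin{lem}\label{chain}
We have $\E[e^{pG(\mathbf x)};\mathcal G]\le C_*R^{C_*T}C^N$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Fix nonnegative integers $l_0,\dots,l_N$. Let $x(t)$ be the process that stays at $x_0$ until $\Gamma_{x_0}$ has increased by $l_0$, then stays at $x_1$ until $\Gamma_{x_1}$ has increased by $l_1$, and so on. The switching times are stopping times. Let $\mathcal E_l$ be the event that $\mathcal G$ holds and that the procedure ends by time $T$. The $\Gamma_x$ are nondecreasing, so rounding down the increments in the definition of $G$ gives
\[
e^{pG(\mathbf x)}\mathbf 1_{\mathcal G}\le e^{N+1}\sum_le^{p\sum l_i}\mathbf 1_{\mathcal E_l}.
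\]
Let $Z=\int dZ_{x(t)}$, stopped at the end of the procedure or at time $T$. By Lemma~\ref{gain}(2), on $\mathcal E_l$,
\[
\sum_il_i\le(1-c_0)\int V_{x(t)}\,dt+\Big(Z-\frac m2\jb Z\Big)+N+1+C_*(TL^2+1).
\]

Cut $[0,T]$ into slots of length $L^{-2}$. There are at most $2^{N+TL^2+2}$ ways to assign the switching times to slots. Fix one assignment. In each slot, take a deterministic $\theta$ that equals $1$ on the discs $D(x_i,12L)$ of the cells visited in that slot, is supported in the discs $D(x_i,14L)$, and satisfies $|\nabla\theta|\le C/L$. On $\mathcal G$, the negative terms in Lemma~\ref{hardy} have time integral at most $C(N+TL^2+1)$.

Apply H\"older's inequality with exponents $m$ and $m/(m-1)$. The martingale factor has expectation at most $1$, because $p'\le1$. The other factor is controlled by \eqref{pp}, the Cauchy--Schwarz inequality, and Lemma~\ref{hardy} for $X$ and for $Y$. Summing over the assignments, we obtain
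\[
\PP(\mathcal E_l)\le C_*R^{C_*T}C^Ne^{-p'\sum l_i}.
\]
Summation over $l$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Since $p>1/2$, we can choose $\alpha<1$ and $\nu>0$ such that $(2+2\alpha)p>2+\nu$. Then
\begin{equation}\label{sum}
\sum_{x\in L\Z^2}k(x)^p(1+|x|/L)^\nu\le C .
\end{equation}

Let $x$ be inner. Starting from the time at which the supremum defining $O_x(t)$ is attained, go back to the last time $s$ at which $o_x\le J_x$. Lemma~\ref{gain}(1) and $d\Gamma_x\ge V_x\,dt/4$ give
\[
O_x(t)\le\exp\Big\{\Gamma_x(t)-\Gamma_x(s)+M_1\int_s^tK\Big\}\Big(R^{-1/3}+M^{-1}\sum_yk(x-y)O_y(s)\Big).
\]
For every cell, we also have the trivial bound $O_y(t)\le CL^2\exp\{\Gamma_y(t)+M_1\int_0^tK\}$.

Iterate the first inequality from $x=0$ and $t=T$. Use the trivial bound on reaching an outer cell, or after $N_0$ steps. This bounds $O_0(T)$ by a sum, over sequences $\mathbf x$ with $x_N=0$ and $N\le N_0$, of the terms
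\[
C_*R^{C_*T}\,b(\mathbf x)\,M^{-N}e^{G(\mathbf x)}\prod_{i=1}^Nk(x_i-x_{i-1}).
\]
Here $b=CL^2$ if $x_0$ is outer or $N=N_0$, and $b=R^{-1/3}$ otherwise. If $x_0$ is outer, then $\prod_i(1+|x_i-x_{i-1}|/L)\ge R/(2L)$.

Take $p$th powers, using $(\sum a_i)^p\le\sum a_i^p$, and apply Lemma~\ref{chain} and \eqref{sum}. Choose $M$ so large that the resulting geometric series in $CM^{-p}$ converges. Letting $N_0\to\infty$, we obtain
\[
\E[O_0(T)^p;\mathcal G]\le C_*R^{C_*T}\big\{R^{-p/3}+L^2(L/R)^\nu\big\}.
\]
For small $T$, this tends to $0$ as $R\to\infty$.

For fixed $j,k$ and large $R$, we have $\sup_{t\le T}|\xi_j-\xi_k|\le\sqrt2\,O_0(T)$. Since $\PP(\mathcal G)\to1$, all the $\xi_j$ coincide on $[0,T]$. Thus $Y_t$ is a translate of $X_t$. The drift $v$ is translation invariant, so $\dot\xi_j=0$, and hence $X=Y$ on $[0,T]$. Applying this to $X$ and $\tilde X$ shows that $X$ is strong.
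\end{proof}

\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma \ref{exist}}

Let $H_N=\sum_i|z_i|^2-2\sum_{i<j}\log|z_i-z_j|$, and let $\mu_N\propto e^{-H_N}$ be the Ginibre ensemble. Consider the system
\[
dX^i=dB^i+c\,v^{N,i}\,dt,\qquad v^{N,i}=-\tfrac12\nabla_iH_N\qquad(i\le N);
\]
for $h=0$ it is studied in \cite{BCF}. Its generator applied to $H_N$ is at most $2N$, so there is neither collision nor explosion. The magnetic drift is divergence free and preserves $H_N$. Hence the semigroups for $h$ and $-h$, killed on leaving a relatively compact smooth domain of distinct points, are adjoint in $L^2(\mu_N)$. Letting the domain increase, we see that $\mu_N$ is invariant and that time reversal replaces $h$ by $-h$. Start the system from $\mu_N$, and label the particles by increasing modulus at time $0$.

Let $v^{(m),i}=\sum_j\mathsf k_m(X^i-X^j)$. We claim that, uniformly in $z$,
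\begin{equation}\label{approx}
\limsup_{N\to\infty}\E\sum_{|X^i-z|\le1}|v^{N,i}-v^{(m),i}|^2\le C4^{-m}\qquad(m\ge0).
\end{equation}
The kernels of $\mu_N$ converge locally, with all derivatives, to that of $\mu$. This handles the inner cut-off. The outer remainder at a point $y$ is
\[
-y+\sum_j\frac{1-\chi(2^{-m}(y-X^j))}{\ol{y-X^j}} .
\]
Its mean tends to $0$ by Newton's theorem, because the intensity of $\mu_N$ is radial and tends to $1/\pi$. For its fluctuations, we use the Poincar\'e inequality of Suzuki \cite{Su} and Chafa\"\i\ \cite{Ch}: for real symmetric $F$,
\[
\operatorname{Var}_{\mu_N}F\le\tfrac12\,\E|\nabla F|^2 .
\]
Applied to $F$ and to $(F-\E F)^2$, it gives $\|F-\E F\|_4\le C\||\nabla F|\|_4$. For the remainder and its derivatives in $y$, the right side is at most $C2^{-m}$. The Sobolev and Cauchy--Schwarz inequalities now give \eqref{approx}.

For $r'\gg r$, choose a smooth logarithmic cut-off $\psi$, equal to $1$ on $D(0,r)$ and to $0$ off $D(0,r')$. By It\^o's formula and \eqref{approx} with $m=0$,
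\[
\limsup_{N\to\infty}\sum_i\E\sup_{t\le T}|\psi(X^i_t)-\psi(X^i_0)|^2\le C_T\int\sup_{D(z,2)}\big(|\nabla\psi|^2+|\Delta\psi|^2\big)\,dz .
\]
The right side tends to $0$ as $r'\to\infty$. So, with probability close to $1$, no particle visits both $D(0,r)$ and the complement of $D(0,r')$ before time $T$.

Together with \eqref{approx}, this gives tightness of each labeled path. It also shows that, with high probability, only boundedly many labels visit a given disc. Let $(X,B)$ be a subsequential limit. Then $\mathsf X_t$ has law $\mu$ for every $t$, and $B$ is a Brownian motion for the filtration generated by $(X,B)$. The integrals of $v^{(m),i}$ pass to the limit. Letting $m\to\infty$, and using \eqref{approx} and \eqref{Ek}, we obtain \eqref{isde}.

The same argument applies to the reversed systems, relabeled at time $T$. This relabeling is continuous at the limit, because the moduli at time $T$ are a.s.\ distinct. Hence the solution is two-sided. \qed

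\subsection{Proof of Lemma \ref{mol}}

By (G.2), at most $CL^2r^2$ labels $k$ satisfy $n_{jk}\le r$. In particular, $\sum_k|b_{jk}|\le C\log R=CL^2$. Since $b$ is symmetric, $\sum_j(\mathcal Tm)_j=0$. Write $n=n_j$. For bounded $n$, the other two conditions are immediate, so we assume that $n$ is large. Fix a label $k_0$ with $n_{k_0}\le2$.

We first bound $|(\mathcal Tm)_j|$. The terms with $n_{jk}\le n/2$ contribute at most $CL^{-1}n^{-2-\alpha}$, by the H\"older condition on $m$. In the other terms, the part containing $m_j$ is at most $CL^2|m_j|$. Since $\sum_{n_k>n/8}|m_k|\le CLn^{-\alpha}$, the part containing $m_k$ with $n_k>n/8$ is at most $CL^{-1}n^{-2-\alpha}$. For the rest, $\sum m_k=0$ gives
\begin{equation}\label{cancel}
\sum_{n_k\le n/8}b_{jk}m_k=\sum_{n_k\le n/8}(b_{jk}-b_{jk_0})m_k-b_{jk_0}\sum_{n_k>n/8}m_k .
\end{equation}
By \eqref{CZ}, this is $O(L^{-1}n^{-2-\alpha})$.

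Next let $r=n_{jj'}\le n/2$. If $r\ge n/20$, the required bound on $|(\mathcal Tm)_j-(\mathcal Tm)_{j'}|$ follows from the size bound. Otherwise, the terms with $n_{jk}\le4r$ contribute at most $CL^{-1}r^\alpha n^{-2-2\alpha}$ to each of $(\mathcal Tm)_j$ and $(\mathcal Tm)_{j'}$. The remaining difference is
\[
\sum_{n_{jk}>4r}(b_{jk}-b_{j'k})(m_k-m_j)+(m_{j'}-m_j)\sum_{n_{jk}>4r}b_{j'k}.
\]
The last term is at most $CL^2|m_j-m_{j'}|$. In the first sum, the range $n_{jk}\le n/2$ contributes at most $CL^{-1}r^\alpha n^{-2-2\alpha}$, by \eqref{CZ} and $\alpha<1$. In the range $n_{jk}>n/2$, repeat the argument for the size bound, including \eqref{cancel}, with $b_{jk}-b_{j'k}$ in place of $b_{jk}$. By \eqref{CZ}, this gains a factor $r/n\le(r/n)^\alpha$. \qed

\end{document}
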